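# A short proof of global existence for 2D quasilinear wave equations with short pulse data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Xin and Yin proved that two-dimensional quasilinear wave equations satisfying the $k$-th null condition have global smooth solutions for outgoing short pulse data, in the optimal range $\varepsilon_0<k/(k+1)$. We prove their theorem with a single energy estimate in Minkowski coordinates. The proof uses six derivatives and no characteristic geometry. It also gives better decay, and it covers the endpoint exponent for small profiles.

## 1. Introduction

On $[1,\infty)\times\mathbb R^2$ consider

$$g^{\alpha\beta}(\partial\phi)\,\partial_\alpha\partial_\beta\phi=0,\qquad g^{\alpha\beta}(p)=m^{\alpha\beta}+G^{\alpha\beta}(p)+h^{\alpha\beta}(p). \tag{1}$$

Here $g$ is smooth and symmetric, $g^{00}=-1$, and $m=\operatorname{diag}(-1,1,1)$. The $G^{\alpha\beta}$ are homogeneous polynomials of degree $k\ge2$, and $h(p)=O(|p|^{k+1})$. We assume the *$k$-th null condition*

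$$G^{\alpha\beta}(\zeta)\zeta_\alpha\zeta_\beta=0\quad\text{on the null cone }\zeta_0^2=\zeta_1^2+\zeta_2^2. \tag{2}$$

With $r=|x|$ and $\omega=x/r$, the data are a pulse of width $\delta$ and amplitude $a>0$:

$$\phi|_{t=1}=a\delta\,\phi_0\Big(\frac{r-1}{\delta},\omega\Big),\qquad \partial_t\phi|_{t=1}=a\,\phi_1\Big(\frac{r-1}{\delta},\omega\Big). \tag{3}$$

The profiles $\phi_0(s,\omega)$ and $\phi_1(s,\omega)$ belong to $C_c^\infty((-1,0)\times\mathbb S^1)$.

### Previous results

The best known global existence result for this problem is the following.

**Theorem A** (Ding–Xin–Yin [5, Theorem 1.1]). *Let $a=\delta^{1-\varepsilon_0}$ with $0<\varepsilon_0<k/(k+1)$, and assume $(\partial_t+\partial_r)\phi|_{t=1}=O(\delta^{2-\varepsilon_0})$. For small $\delta$, problem (1)–(3) has a global smooth solution, and*

$$|\partial\phi|\le C\delta^{1-\varepsilon_0}t^{-1/2},\qquad|\phi|\le C\delta^{1-\varepsilon_0}t^{1/2},$$

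*with $C$ independent of $\delta$ and $\varepsilon_0$.*

The same authors recently showed that the range is sharp [7]. If the $(k+1)$-th null condition fails, suitable profiles lead to blowup for $k/(k+1)\le\varepsilon_0<1$.

To my knowledge, the 70-page proof in [5] is the only proof of Theorem A. Following [6], it has three stages:

1. A local analysis on $1\le t\le1+2\delta$.
2. An analysis near the light cone in Christodoulou's geometric framework [2], with an optical function and renormalized top-order estimates.
3. A Goursat problem in the interior. Its boundary data come from an iteration whose length tends to infinity as $\varepsilon_0\to k/(k+1)$.

Short pulse data were introduced by Christodoulou [3]. Separate treatments of the wave zone and the interior are also used for semilinear equations with such data [4, 8, 12].

### What is new

We replace all three stages by one energy estimate, which proves a stronger statement.

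**Theorem 1.** *For every $K>0$ there are $\eta,C>0$, depending only on $g$ and $K$, with the following property. Suppose that $0<\delta\le1/2$ and*

$$\|\phi_0\|_{C^6}+\delta^{-1}\|\phi_1+\partial_s\phi_0\|_{C^5}\le K,\qquad a^{k+1}\le\eta\,\delta. \tag{4}$$

*Then (1)–(3) has a solution $\phi\in C^\infty([1,\infty)\times\mathbb R^2)$, and*

$$|\partial\phi|\le Ca\,t^{-1/2}\Big(1+\frac{|t-r|}{\delta}\Big)^{-1/3},\qquad |\phi|\le Ca\,\delta^{1/3}t^{1/6}.$$

**Theorem 1 implies Theorem A.** At $t=1$ we have $(\partial_t+\partial_r)\phi=a(\phi_1+\partial_s\phi_0)$. For fixed profiles, the outgoing constraint therefore forces $\phi_1+\partial_s\phi_0=0$. Moreover $a^{k+1}/\delta=\delta^{k-(k+1)\varepsilon_0}\to0$. So (4) holds for small $\delta$, with $K$ independent of $\delta$ and $\varepsilon_0$.

Profiles depending on $\delta$ are also allowed. The bound on $\phi_1+\partial_s\phi_0$ in (4) is then the differentiated constraint [5, (1.15)]; see also the remark in Section 6. Taking $a=(\eta\delta)^{1/(k+1)}$ gives global existence at the endpoint $\varepsilon_0=k/(k+1)$ for small multiples of any outgoing profile.

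### The idea

Rescale the pulse to have width one. The data are then given at the late time $T=1/\delta$. There they look like an ordinary outgoing wave, as long as we apply translations, rotations and *at most one* boost or scaling field. One such field already yields enough decay.

Let $\lambda\approx a(T/t)^{1/2}$ be the amplitude at time $t$. In a ghost weight energy estimate, $h$ contributes a growth rate $\lambda^{k+1}$ and the null terms contribute $\lambda^{2k}$. Both have time integral $O(a^{k+1}T)$, which is small by (4).

The tools are classical. The vector fields and null form estimates are Klainerman's [11], and the ghost weight is Alinhac's [1]. Keel, Smith and Sogge [10] limit the number of scaling fields and use Sobolev estimates on annuli in obstacle problems. Our family of commutators appears in [4, §3] and [5, Appendix B], where it is used on the interval $[1,1+2\delta]$. The new point is that the energy estimate for this family closes for all time, on the whole plane, in the optimal range.

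Beyond elementary Sobolev inequalities, we quote only the standard local existence theorem stated below.

## 2. Preliminaries

Implicit constants depend only on $g$ and $K$. We take $\eta\le1$, so $a\le1$. We write $\|\cdot\|$ for the $L^2(\mathbb R^2)$ norm at a fixed time, and $\Box=-\partial_t^2+\Delta$.

### Rescaling and local existence

Put $T=1/\delta\ge2$ and $\psi(t,x)=\delta^{-1}\phi(\delta t,\delta x)$. Then $\psi$ solves the same equation (1), with

$$\psi|_{t=T}=a\phi_0(r-T,\omega),\qquad\partial_t\psi|_{t=T}=a\phi_1(r-T,\omega),\qquad a^{k+1}T\le\eta. \tag{5}$$

Multiplying $g-m$ by a cutoff equal to $1$ near $p=0$, we may assume that $g-m\in C_c^\infty(\mathbb R^3)$ and $\sum|g^{\alpha\beta}-m^{\alpha\beta}|\le1/4$. This changes only $h$. It is harmless, because we shall prove $|\partial\psi|\lesssim a$, and $a$ is small when $\eta$ is.

We use the following standard theorem ([9, §6.4], [13, Chapter I]).

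*Problem (1), (5) has a smooth solution on a maximal interval $[T,T_*)$, and it vanishes for $r\ge t$. If $T_*<\infty$, then $|\psi|+|\partial\psi|+|\partial^2\psi|$ is unbounded on $[T,T_*)\times\mathbb R^2$.*

All pointwise estimates below are made in the region $0<r<t$.

### Vector fields

Let $\Omega=x_1\partial_2-x_2\partial_1$, $S=t\partial_t+r\partial_r$ and $H_i=t\partial_i+x_i\partial_t$. We use the two families

$$Y\in\{\partial_t,\partial_1,\partial_2,\Omega\},\qquad Z\in\{\partial_t,\partial_1,\partial_2,\Omega,S,H_1,H_2\}.$$

We write $Y^I$ for a product of $|I|$ fields $Y$, and $|Zf|$ for the length of the vector formed by all seven $Zf$.

Each $[Z,\partial_\alpha]$ is a constant linear combination of translations, and each $[Y,Z]$ is a constant linear combination of the $Z$'s. Hence $Y^IZf$ is a combination of terms $Z'Y^Jf$ with $|J|\le|I|$, and conversely. The same holds with $\partial$ in place of $Z$. Also $[\Box,Z]=c_Z\Box$, where $c_S=2$ and $c_Z=0$ otherwise.

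Set

$$u=1+|t-r|,\qquad \xi=\partial u=(1,-\omega),\qquad\bar\partial_\alpha=\partial_\alpha-\xi_\alpha\partial_t .$$

Thus $\xi$ is null, $\bar\partial_0=0$ and $\bar\partial_i=\partial_i+\omega_i\partial_t$. The identities

$$H_i=t\bar\partial_i-(t-r)\omega_i\partial_t,\qquad S=x^i\bar\partial_i+(t-r)\partial_t,$$

$$\Omega=x_1\bar\partial_2-x_2\bar\partial_1,\qquad (t^2-r^2)\partial_t=tS-x^iH_i$$

give the two-sided bound

$$|Zf|\simeq t|\bar\partial f|+u|\partial f|. \tag{6}$$

In particular,

$$\partial_\alpha f=\xi_\alpha\partial_tf+O(t^{-1}|Zf|),\qquad\partial_\alpha\partial_\beta f=\xi_\alpha\xi_\beta\partial_t^2f+O(t^{-1}|Z\partial f|). \tag{7}$$

The second formula follows by applying the first to $\partial_\beta f$ and then to $\partial_tf$.

### Null forms and remainders

A *null form* is an expression

$$Q(f_0,\dots,f_k)=q^{\alpha\beta\gamma_1\dots\gamma_k}\,\partial_\alpha\partial_\beta f_0\,\partial_{\gamma_1}f_1\cdots\partial_{\gamma_k}f_k$$

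with constant coefficients, whose symbol $q(\zeta)=q^{\alpha\beta\gamma_1\dots\gamma_k}\zeta_\alpha\zeta_\beta\zeta_{\gamma_1}\cdots\zeta_{\gamma_k}$ vanishes on the null cone. A *remainder* is an expression

$$R(f_0,\dots,f_l)=b(\partial\psi)\,\partial_\alpha\partial_\beta f_0\,\partial_{\gamma_1}f_1\cdots\partial_{\gamma_l}f_l,\qquad l\ge k+1,\quad b\in C^\infty(\mathbb R^3).$$

Put $F_0=\partial f_0$, and $F_i=f_i$ for $i\ge1$. Wherever $|\partial\psi|\lesssim1$, we have

$$|Q|\lesssim\frac1t\sum_{i=0}^k|ZF_i|\prod_{j\ne i}|\partial F_j|,\qquad|R|\lesssim\prod_{i=0}^l|\partial F_i|. \tag{8}$$

For the first bound, substitute (7) one factor at a time and use $q(\xi)=0$.

Let $P=g^{\alpha\beta}(\partial\psi)\partial_\alpha\partial_\beta$.

**Lemma 2.** *Let $\Lambda$ be a word in the fields $Z$. Then $P\Lambda\psi$ is a finite sum of null forms and remainders with arguments $f_i=\Lambda_i\psi$. The $\Lambda_i$ are disjoint, possibly empty, subwords of $\Lambda$, and $\Lambda_0$ is shorter than $\Lambda$. The same holds for $\Box\Lambda\psi$ if $\Lambda_0=\Lambda$ is allowed.*

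*Proof.* Write $[Z,\partial_\alpha]=c_\alpha^\beta\partial_\beta$. By the Leibniz rule,

$$ZQ(f_0,\dots,f_k)=\sum_iQ(f_0,\dots,Zf_i,\dots,f_k)+Q'(f_0,\dots,f_k),$$

where $Q'$ has symbol $\frac{d}{ds}q(e^{sc}\zeta)|_{s=0}$. The map $e^{sc}$ is a Lorentz transformation or a dilation. It preserves the null cone, so $Q'$ is a null form.

Remainders are differentiated in the same way. If $Z$ falls on $b(\partial\psi)$, we get remainders with one more argument, equal to $Z\psi$ or $\psi$.

Let $N=P-\Box$. By (2) and Taylor's formula, $Nf$ is a null form plus remainders, all with arguments $(f,\psi,\dots,\psi)$. We have

$$PZf=(Z+c_Z)Pf-c_ZNf-[Z,N]f.$$

In the last two terms the first argument is $f$, at most one other argument is $Z\psi$, and the rest are $\psi$. Induction on the length of $\Lambda$, starting from $P\psi=0$, proves the first claim. The second follows from $\Box=P-N$. ∎

### The energy

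For $0\le j\le4$, let $W_j$ be the list of all functions $Y^I\psi$ and $Y^IZ\psi$ with $|I|\le j$. Define

$$E(t)^2=\sum_{w\in W_4}\|\partial w(t)\|^2,\qquad\lambda(t)=t^{-1/2}E(t).$$

## 3. The initial energy

**Lemma 3.** *If $\eta$ is small, then $E(T)\le C_0\,aT^{1/2}$, where $C_0$ depends only on $g$ and $K$.*

*Proof.* We work at $t=T$. The equation reads $\partial_t^2\psi=2g^{0i}\partial_i\partial_t\psi+g^{ij}\partial_i\partial_j\psi$, so it expresses all derivatives of $\psi$ in terms of the data. They all vanish outside the shell $T-1\le r\le T$. On this shell, $\omega$, $t-r$, $t/T$ and $T/r$ are bounded together with their $Y$-derivatives. Induction on the number of time derivatives gives

$$|Y^I\psi|\lesssim a\qquad(|I|\le6). \tag{9}$$

Let $L=\partial_t+\partial_r$ and $\ell=\sum_{|I|\le5}|Y^IL\psi|$. With $\omega^\perp=(-\omega_2,\omega_1)$, we have

$$S=tL-(t-r)\partial_r,\qquad H_i=\omega_i\big(tL-(t-r)\partial_t\big)+\frac tr\,\omega_i^\perp\Omega .$$

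Therefore

$$|Y^IZ\psi|\lesssim a+T\ell\qquad(|I|\le5). \tag{10}$$

Lemma 2, the bounds (8)–(10), and $a^{k+1}T\le1$ now give

$$|Y^I\Box\psi|=|\Box Y^I\psi|\lesssim T^{-1}a^k(a+T\ell)+a^{k+2}\lesssim a/T+a^k\ell\qquad(|I|\le4).$$

If $|I|\le5$ and $Y^I$ contains no $\partial_t$, then $|Y^IL\psi|\lesssim a/T$ by (4). Since $\partial_t$ commutes with every $Y$, we can remove time derivatives one at a time using

$$\partial_tL\psi=\partial_rL\psi+r^{-1}\partial_r\psi+r^{-2}\Omega^2\psi-\Box\psi .$$

This yields $\ell\lesssim a/T+a^k\ell$. For small $\eta$ the last term is absorbed, so $\ell\lesssim a/T$.

By (9) and (10), $|\partial w|\lesssim a$ for every $w\in W_4$. The shell has area at most $2\pi T$, and the lemma follows. ∎

## 4. Decay and the commuted equation

Fix $t\in[T,T_*)$. For $0\le j\le4$ define the functions

$$e_j=\sum_{w\in W_j}|\partial w|,\qquad d_j=t^{-1}u^{-2/3}\sum_{w\in W_j}|Zw|,\qquad v_j=u^{-2/3}\sum_{w\in W_j}\big(|w|+|\partial w|\big).$$

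Thus $\|e_4\|\simeq E$. Put $D=\|d_4\|$. This is the quantity that the ghost weight will control.

Suppose that $F$ is $Y^I\psi$ or $\partial Y^I\psi$, with $|I|\le j$. Then $ZF$ is a combination of functions $w$ and $\partial w$ with $w\in W_j$. So (6) gives

$$|\partial F|\lesssim u^{-1}|ZF|\lesssim u^{-1/3}v_j. \tag{11}$$

**Lemma 4.** *We have $v_2\lesssim\lambda$ pointwise. Moreover, if $0\le j_0,\dots,j_l\le4$ and $j_0+\dots+j_l\le5$, then*

$$\|e_{j_0}v_{j_1}\cdots v_{j_l}\|\lesssim\lambda^lE,\qquad\|d_{j_0}v_{j_1}\cdots v_{j_l}\|\lesssim\lambda^lD .$$

*Proof.* For integers $0\le n\le t$, let

$$A_n=\{n\le r\le n+1\},\qquad[f]_n=(n+1)^{-1/2}\|f\|_{L^2(A_n)}.$$

On $A_n$ the weight $u$ is comparable to the constant $u_n=1+t-n$.

*Step 1: Sobolev on annuli.* Uniformly in $n$,

$$\sup_{A_n}|f|\lesssim\sum_{|I|\le2}[Y^If]_n.$$

For $n=0$ this is the embedding $H^2\subset L^\infty$ on the unit disc. For $n\ge1$, apply the one-dimensional Sobolev inequality in $r$ and in the polar angle $\theta$, and use $dx=r\,dr\,d\theta$ with $r\simeq n+1$.

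Taking $f=w$, $\partial w$ and $Zw$ with $w\in W_2$, we obtain

$$\sup_{A_n}y_2\lesssim[y_4]_n\qquad\text{for each }y\in\{e,d,v\}. \tag{12}$$

*Step 2: $[v_4]_n\lesssim\lambda$.* Let $w\in W_4$. Since $(n+1)u_n\ge t$, we have

$$[\partial w]_n^2\le E^2/(n+1)\le u_n\lambda^2.$$

Since $w$ vanishes at $r=t$, the Cauchy–Schwarz inequality along rays gives

$$\int_{\mathbb S^1}|w(t,r\omega)|^2\,d\theta\le E^2\log(t/r)\qquad(0<r\le t).$$

For $n<r\le\min(n+1,t)$ we claim that

$$\frac r{n+1}\log\frac tr\lesssim\frac{u^{4/3}}t .$$

If $r\ge t/2$, this follows from $\log(t/r)\le2u/t$. If $r\le t/2$, the inequality $\log(t/r)\le3(t/r)^{1/3}$ bounds the left side by $3t^{1/3}$, while $u\ge t/2$. This proves the claim.

Integrating in $r$ gives $[w]_n^2\lesssim u_n^{4/3}\lambda^2$. Hence $[v_4]_n\lesssim\lambda$, and $v_2\lesssim\lambda$ by (12).

*Step 3: products.* At most one of the indices $j_i$ exceeds $2$. Put a factor with the largest index in $L^2(A_n)$, and bound the others by (12). For $y\in\{e,d\}$ this gives

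$$[y_{j_0}v_{j_1}\cdots v_{j_l}]_n\lesssim[y_4]_n[v_4]_n^l\lesssim\lambda^l[y_4]_n .$$

Square, multiply by $n+1$, and sum over $n$. ∎

Combining $v_0\lesssim\lambda$ with (11), we get the decay estimates

$$|\psi|+|Z\psi|+|Z\partial\psi|\lesssim\lambda u^{2/3},\qquad|\partial\psi|+|\partial^2\psi|\lesssim\lambda u^{-1/3}. \tag{13}$$

The next lemma uses the restriction to one boost or scaling field. That field can fall on only one factor of a product, and all the other factors obey (11).

**Lemma 5.** *If $\lambda\le1$, then $\|Pw\|\lesssim\lambda^kD+\lambda^{k+1}E$ for every $w\in W_4$.*

*Proof.* By (13) we have $|\partial\psi|\lesssim1$, so (8) applies. Write $w=\Lambda\psi$, where $\Lambda=Y^IZ$ or $\Lambda=Y^I$, and $|I|\le4$. Consider one term given by Lemma 2, with $F_0=\partial\Lambda_0\psi$ and $F_i=\Lambda_i\psi$ for $i\ge1$.

Let $*$ be the index of the subword that contains the final letter $Z$. If there is no such subword, take $*=1$. Let $j_i$ be the number of letters of $Y^I$ in $\Lambda_i$. If $*=0$, then $j_0\le3$, because $\Lambda_0$ is shorter than $\Lambda$. In that case increase $j_0$ by one, to count the extra derivative in $F_0$. In all cases:

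- every $j_i$ is at most $4$, and $\sum j_i\le5$;
- the components of $F_*$ belong to $W_{j_*}$;
- every $F_i$ with $i\ne*$ satisfies (11) with $j=j_i$.

For a null form, (8), (6), (11) and $k\ge2$ give

$$|Q|\lesssim\frac{|ZF_*|}t\prod_{i\ne*}\frac{|ZF_i|}u\lesssim\frac{|ZF_*|}{t\,u^{k/3}}\prod_{i\ne*}v_{j_i}\lesssim d_{j_*}\prod_{i\ne*}v_{j_i}.$$

For a remainder, (8) and (11) give $|R|\lesssim e_{j_*}\prod_{i\ne*}v_{j_i}$.

By Lemma 4, $\|Q\|\lesssim\lambda^kD$ and $\|R\|\lesssim\lambda^lE\le\lambda^{k+1}E$. ∎

## 5. The energy inequality

Take the ghost weight $\rho=1+u^{-1/3}$, and set

$$\mathcal E(t)=\sum_{w\in W_4}\int\rho\,\big((\partial_tw)^2+g^{ij}\partial_iw\,\partial_jw\big)\,dx.$$

Then $\frac34E^2\le\mathcal E\le\frac52E^2$.

**Proposition 6.** *There is $C_1>0$, depending only on $g$, such that at every time when $\lambda\le1$,*

$$\mathcal E'\le C_1\big(\lambda^{k+1}+t^{-4/3}\big)\mathcal E .$$

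*Proof.* Let $w\in W_4$. Multiply $Pw$ by $-2\rho\,\partial_tw$ and integrate by parts, which is legitimate because $\rho$ is Lipschitz. This gives

$$\frac d{dt}\int\rho\big((\partial_tw)^2+g^{ij}\partial_iw\,\partial_jw\big)dx+\int B[g]\,dx=-2\int\rho\,\partial_tw\,Pw\,dx, \tag{14}$$

where

$$B[g]=2\,\partial_\alpha(\rho g^{\alpha\beta})\,\partial_\beta w\,\partial_tw-\partial_t(\rho g^{\alpha\beta})\,\partial_\alpha w\,\partial_\beta w.$$

We split $B[g]=B[m]+B[G]+B[h]$. The first two terms are handled by the same identity. If $M$ is symmetric and $M^{\alpha\beta}\xi_\alpha\xi_\beta=0$, then substituting $\partial w=\xi\,\partial_tw+\bar\partial w$ gives

$$M^{\alpha\beta}\big(2\xi_\alpha\partial_tw-\partial_\alpha w\big)\partial_\beta w=-M^{\alpha\beta}\,\bar\partial_\alpha w\,\bar\partial_\beta w. \tag{15}$$

*The term $B[m]$.* We have $\partial_\gamma\rho=\xi_\gamma\partial_t\rho$ and $\partial_t\rho=-\frac13u^{-4/3}$. So (15) with $M=m$ gives

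$$B[m]=\tfrac13u^{-4/3}|\bar\partial w|^2.$$

By (6) and $u\le2t$,

$$t^{-2}u^{-4/3}|Zw|^2\lesssim B[m]+t^{-4/3}|\partial w|^2.$$

Hence, for some $c>0$,

$$\sum_{w\in W_4}\int B[m]\,dx\ge cD^2-t^{-4/3}E^2.$$

*The term $B[G]$.* Put $\sigma=\lambda u^{-1/3}$. By (7) and (13), $\partial\psi$ and $\partial^2\psi$ are $O(\sigma)$, and

$$\partial_\alpha\psi=\xi_\alpha\partial_t\psi+O(\sigma u/t),\qquad\partial_\alpha\partial_\beta\psi=\xi_\alpha\xi_\beta\partial_t^2\psi+O(\sigma u/t).$$

Since $G$ is a homogeneous polynomial of degree $k$, the product rule gives

$$\partial_\gamma\big(\rho\,G^{\alpha\beta}(\partial\psi)\big)=\xi_\gamma\,G^{\alpha\beta}(\xi)\,\partial_t\big(\rho(\partial_t\psi)^k\big)+O(\sigma^ku/t),$$

and $\partial_t(\rho(\partial_t\psi)^k)=O(\sigma^k)$. By (2), we may apply (15) with $M=G(\xi)$. Using (6) and $k\ge2$, we obtain

$$|B[G]|\lesssim\sigma^k\Big(|\bar\partial w|^2+\frac ut|\partial w|^2\Big)\lesssim\sigma^k\,\frac{|Zw|}t\,|\partial w|\le\lambda^kd_4e_4.$$

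*The term $B[h]$.* By (13), $|B[h]|\lesssim\lambda^{k+1}|\partial w|^2$.

Now sum (14) over $W_4$, and bound its right side by Lemma 5. We get

$$\mathcal E'+cD^2\le C\big(\lambda^kDE+\lambda^{k+1}E^2+t^{-4/3}E^2\big).$$

Finally, $C\lambda^kDE\le cD^2+C'\lambda^{2k}E^2$ and $\lambda^{2k}\le\lambda^{k+1}$. ∎

## 6. Proof of Theorem 1

Put $C_2=4e^{2C_1}C_0$. Choose $\eta$ so small that Lemma 3 holds and $2C_2^{k+1}\eta\le1$. Suppose that

$$E(t)\le C_2\,aT^{1/2} \tag{16}$$

on an interval $[T,t_1]\subset[T,T_*)$. On this interval $\lambda\le C_2a(T/t)^{1/2}\le1$. Since $k\ge2$,

$$\int_T^{t_1}\lambda^{k+1}\,dt\le\frac2{k-1}\,C_2^{k+1}a^{k+1}T\le1,\qquad\int_T^{t_1}t^{-4/3}\,dt\le3.$$

Proposition 6 and Gronwall's inequality give $\mathcal E(t)\le e^{4C_1}\mathcal E(T)$. By Lemma 3,

$$E(t)\le2e^{2C_1}E(T)\le\tfrac12C_2\,aT^{1/2}\qquad(T\le t\le t_1).$$

This improves (16), which holds strictly at $t=T$. By continuity, (16) holds on all of $[T,T_*)$. Then (13) gives

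$$|\psi|\lesssim a(T/t)^{1/2}u^{2/3},\qquad|\partial\psi|+|\partial^2\psi|\lesssim a(T/t)^{1/2}u^{-1/3}.$$

The continuation criterion shows that $T_*=\infty$. After decreasing $\eta$ if necessary, $\partial\psi$ stays in the set where the cutoff of Section 2 equals $1$. So $\psi$ solves the original equation.

Return to $\phi(t,x)=\delta\,\psi(t/\delta,x/\delta)$. It vanishes for $r\ge t$, and for $r\le t$ we have

$$|\partial\phi|\lesssim a\,t^{-1/2}\Big(1+\frac{t-r}\delta\Big)^{-1/3},\qquad|\phi|\lesssim a\delta\,t^{-1/2}\Big(1+\frac{t-r}\delta\Big)^{2/3}\lesssim a\,\delta^{1/3}t^{1/6}.$$

This proves Theorem 1, and with it Theorem A. ∎

**Remark.** Theorem A remains true if the profiles depend on $\delta$, are bounded in $C^\infty$, and satisfy the outgoing constraint only in the supremum norm.

To see this, fix $0<\kappa\le1/3$ with $\varepsilon_0+\kappa<k/(k+1)$. By interpolation, $\|\phi_1+\partial_s\phi_0\|_{C^5}\le\delta^{1-\kappa}$ for small $\delta$. Apply Theorem 1 with amplitude $a\delta^{-\kappa}$ and profiles $\delta^\kappa\phi_0$, $\delta^\kappa\phi_1$. This gives global existence, the required bound on $\phi$, and the required bound on $\partial\phi$ for $r\le t/2$.

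For $r\ge t/2$, restrict the sums defining $e_j$, $d_j$, $E$ and $\mathcal E$ to the functions $Y^I\psi$, keeping the original $v_j$ and $\lambda$. The product estimates, Lemma 5 and Proposition 6 remain valid, since $F_*$ now has the form $Y^J\psi$. By (9) and Gronwall's inequality, the restricted $E$ is $O(aT^{1/2})$. Then (12) gives $|\partial\psi|\lesssim a(T/r)^{1/2}$, which is the required bound.
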